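# The threshold for spontaneous rotation of trapped polariton condensates with energy relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniformly pumped polariton condensate in a harmonic trap tends to rotate spontaneously. Hydrodynamic perturbation theory for the complex Ginzburg–Landau equation predicts that no amount of energy relaxation removes this instability. We prove that in the full equation relaxation does remove it, and we find the threshold. For large chemical potential $\mu$, every radial vortex-free state with subsonic flow is nonlinearly stable above, and unstable below, a relaxation rate asymptotic to $g/[m_*(4\mu)^{1/3}]$. Here $g$ is the net gain, and the universal number $m_*$ is half the infimum of the product of the phase and group velocities of surface waves. We keep the quantum pressure, make no expansion in the dissipative terms, and prove that such states exist in an explicit range of parameters.

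## 1 Introduction

An equilibrium condensate is stable because it minimises an energy. A pumped condensate is stable only if it depletes the gain available to every other mode. In a trap this can fail, since excitations at the edge of the cloud overlap weakly with the condensate and see almost unsaturated gain. They carry angular momentum, and their growth sets the cloud rotating.

Energy relaxation opposes this process by reducing the gain at high frequency. The simplest order parameter equation containing both effects is the complex Ginzburg–Landau (cGL) equation

$$(1+i\eta)\partial_t\psi=i(\nabla^2-r^2-|\psi|^2)\psi+(\alpha-\beta|\psi|^2)\psi,\qquad \mathbf r\in\mathbb R^2, \tag{1}$$

with pumping $\alpha>0$, saturation $\beta>0$ and relaxation $\eta>0$. This is the trapped model of Berloff and Keeling [3] without the Swift–Hohenberg term, with a factor of two absorbed into the time.

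In this paper we determine which effect wins. For a subsonic state of large chemical potential $\mu$, the stability boundary is

$$\frac{\alpha}{\eta}-\mu\simeq m_*(4\mu)^{1/3}. \tag{2}$$

We first obtain the steady states and the equations for their surface waves. We then prove (2), treating strong and weak relaxation in turn, and discuss its limiting cases.

### 1.1 Review of earlier results

The rotational instability was found by Keeling and Berloff [12]. Borgh, Franchetti, Keeling and Berloff [4], and then [3], included relaxation at first order in the dissipative terms, neglecting quantum pressure. For the lowest mode of angular momentum $s$ their growth rate is

$$\frac\mu3\,\frac{2\beta(s-1)-3\eta}{s+2},\qquad \mu=\frac{3\alpha}{2\beta+3\eta}. \tag{3}$$

This is positive at large $s$ for every $\eta$. Both works conclude that the instability survives relaxation at this order, and [3] leaves open whether further corrections restore stability.

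For $\eta=0$ and a finite pump spot, stability has been studied numerically [16, 18], and steady states were constructed by Hajaiej, Ibrahim and Masmoudi [8]. A related model with diffusion was studied in [14]. Saltykova, Yulin and Shelykh [17] recently used a few-mode theory and simulations to show that a number-conserving form of relaxation favours the ground state. We know of no earlier stability threshold for (1) in the large-cloud limit.

In equilibrium, the edge of the cloud is a Painlevé boundary layer [6], as proved in [7, 11]. Its surface waves were studied by Al Khawaja, Pethick and Smith [1] and by Anglin [2], who computed their Landau critical velocity. We use their surface equations.

## 2 Derivation of the steady state and surface equations

In Sec. 2.1 we bound the density and flow of a steady state and prove existence. In Sec. 2.2 we pass to the boundary layer and define $m_*$.

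### 2.1 Density and flow in the trap

Let $\Sigma=\{\psi\in H^1(\mathbb R^2):r\psi\in L^2\}$. A radial vortex-free state is a solution $\psi=e^{-i\mu t}u(r)e^{i\phi(r)}$ in $\Sigma$ with $u>0$. Put $v=\phi'$, $g=\alpha-\eta\mu$ and $G=g-\beta u^2$. Then (1) becomes

$$Lu=0,\qquad L=-\nabla^2+r^2+v^2+u^2-\mu, \tag{4}$$

$$ru^2v=\int_0^rGu^2\varrho\,d\varrho=-\int_r^\infty Gu^2\varrho\,d\varrho,\qquad g=\beta\bar\rho,\quad \bar\rho=\frac{\int u^4}{\int u^2}. \tag{5}$$

The flow velocity is $2v$, the sound speed is $\sqrt2u$, and the Thomas–Fermi radius is $R=\sqrt\mu$. Fix any $\sigma\in(0,1)$ and $\kappa<\infty$. We call the state *subsonic* if

$$2v^2\le\sigma u^2\quad\text{for }r\le R,\qquad \beta\mu\le\kappa. \tag{6}$$

Throughout, $\mu$ is large, limits refer to $\mu\to\infty$, and the positive constants $c,C$ are uniform over such states. We use

$$\ell=(4\mu)^{-1/6},\qquad Z=\ell^{-2}+(\mu-r^2)_+,\qquad x=(R-r)/\ell. \tag{7}$$

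Note that $2R=\ell^{-3}$, so $Z$ changes by at most $\ell^{-2}$ over a distance $\ell$.

Whatever $v$ is, Eq. (4) implies

$$u^2\le\mu,\qquad u\le\sqrt Z+\sqrt8/\ell,\qquad u(\varrho)\le u(r)e^{1-(\varrho-r)/\ell}\quad(\varrho\ge r\ge R). \tag{8}$$

The first bound is the maximum principle. For the second, compare $u$ on the disc of radius $\ell$ about $\mathbf r_0$ with the Keller–Osserman supersolution $\sqrt{Z(\mathbf r_0)}+\sqrt8\,\ell/(\ell^2-|\mathbf r-\mathbf r_0|^2)$. For the third, $u$ is subharmonic for $r\ge R$, and $\nabla^2u\ge\ell^{-2}u$ for $r\ge R+\ell$.

For a lower bound, take the largest multiple of the first Dirichlet eigenfunction of the same disc that lies below $u$. The eigenvalue is less than $6\ell^{-2}$, so at a contact point $\mathbf r_1$,

$$u^2(\mathbf r_0)\ge u^2(\mathbf r_1)\ge\mu-r_1^2-v^2(\mathbf r_1)-6\ell^{-2}. \tag{9}$$

Eqs. (5) and (8) give $|v|\le C\ell$ for $r\ge R$. Together with (6), this gives $v^2\le u^2/2+Z/4$ everywhere, and (9) yields $u^2\ge Z/2-C\ell^{-2}$. On bounded intervals of $x$ we have $|\nabla^2u|\le C\ell^{-2}u$, so Harnack's inequality carries the lower bound across the edge. Thus

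$$cZ\le u^2\le CZ\quad(r\le R+2\ell),\qquad |v|\le C\beta\mu\min(r,Z/R),\qquad c\beta\mu\le g\le\beta\mu. \tag{10}$$

For the bound on $v$ we used the first integral in (5) when $r\le R/2$, and the second otherwise.

We also need a gradient bound. Let $y=u'/u$. Divide (4) by $u$, differentiate, and use $v'=G-v/r-2vy$ to obtain

$$y''+(2y+1/r)y'-(r^{-2}+2u^2-4v^2)y=2r+2v(G-v/r).$$

On $[0,R]$ the right-hand side is $O(R)$, and $2u^2-4v^2\ge c\ell^{-2}$ by (6). Also $y(0)=0$, and $|y(R)|\le C/\ell$ by interior estimates. The maximum principle gives

$$|u'/u|\le C/\ell,\qquad |(u^2)'|+|(v^2)'|\le CZ/\ell\qquad(r\le R). \tag{11}$$

#### 2.1.1 Existence of subsonic states

*If $2\alpha\beta\le3\eta+\beta$ and $\alpha/(\beta+\eta)$ exceeds an absolute constant, there is a subsonic state with $\sigma=3/4$ and $\kappa=3/2$.*

To prove this, take $\gamma\in[1/3,1]$ and a continuous function $w(r)$ with $|w|\le1$. Set $\mu=\alpha/(\eta+\beta\gamma)$ and $v=w\sqrt Z/2$. Then $\mu$ is large and $\beta\mu\le3/2$.

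For this $v$, Eq. (4) has a unique positive solution $u\in\Sigma$. It minimises the associated energy, and uniqueness follows from the Brezis–Oswald argument [5]. From $u$ define $\hat\gamma=\bar\rho/\mu$, and define a new velocity $\hat v$ by (5) with $g=\beta\bar\rho$. The proofs above give (8)–(10), with the velocity bound applying to $\hat v$. They also give $u^2\ge3Z/4-C\ell^{-2}$, whence $3/8-o(1)\le\hat\gamma\le1$.

We claim that $\hat v^2\le Z/4$. Put $z=1-r^2/\mu$. For $z\le z_0$, Eq. (10) gives $\hat v^2/Z\le C(z_0+o(1))$, which suffices if $z_0$ is a small constant.

For $z\ge z_0$, let $I_1$ and $I_2$ be the integrals of $u^2\varrho\,d\varrho$ over $(0,r)$ and $(r,\infty)$. The weighted means of $u^2$ over these regions differ by at most $\mu$, so

$$ru^2|\hat v|\le\beta\mu\,\frac{I_1I_2}{I_1+I_2}.$$

Up to factors $1+o(1)$, we have $I_1\le\mu^2(1-z^2)/4$, $I_2\le\mu^2z^2/4$ and $u^2\ge3\mu z/4$. Hence

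$$\frac{\hat v^2}{Z}\le(1+o(1))\frac{(\beta\mu)^2}{9}\,z(1-z)(1+z)^2<\frac14,$$

because $z(1-z)(1+z)^2\le2z(1-z^2)<0.8$.

The map $(\gamma,w)\mapsto(\hat\gamma,2\hat v/\sqrt Z)$ therefore preserves a closed convex set, in the topology of locally uniform convergence. It is continuous by (8), (10) and the uniqueness of $u$. Its image is relatively compact, since $\hat v'$ is locally bounded uniformly in $(\gamma,w)$. The Schauder–Tychonoff theorem gives a fixed point, which solves (4)–(5) with $g=\alpha-\eta\mu$. Finally, $2v^2/u^2$ is at most $2/3+o(1)$ for $z\ge z_0$ and at most $C(z_0+o(1))$ for $0\le z\le z_0$. This proves (6).

### 2.2 Boundary-layer limit

Hastings and McLeod [9] proved that

$$U''=U^3-xU,\qquad U(-\infty)=0,\qquad U\sim\sqrt x\quad(x\to+\infty) \tag{12}$$

has a unique solution. It satisfies $U>0$ and $U'>0$, and is concave for large $x$, so $U'$ is bounded. By (10), $\ell v\to0$ locally in $x$. By (4), (8) and (9), every subsequential limit of $\ell u$ then solves (12). Therefore $\ell u\to U$ in $C^1_{\rm loc}$.

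Surface waves of wavenumber $k$ are the nonzero real $L^2(\mathbb R)$ solutions, with $\omega>0$, of [1, 2]

$$H_+f=\omega h,\quad H_-h=\omega f,\qquad H_-=-\partial_x^2+k^2+U^2-x,\quad H_+=H_-+2U^2. \tag{13}$$

Both operators are essentially self-adjoint on $C_c^\infty$. The form of $H_-$ is $\|U(h/U)'\|^2+k^2\|h\|^2$, which is positive for $h\ne0$ because $U\notin L^2$. The operator $H_+$ has compact resolvent, so $H_+\ge e_+>0$ for all $k$.

For $k>0$, the numbers $\omega^{-2}$ are the eigenvalues of the compact positive operator $H_-^{-1/2}H_+^{-1}H_-^{-1/2}$. We show below that they are simple, so they form analytic branches $\omega_0(k)<\omega_1(k)<\cdots$. Differentiating (13) in $k$ and pairing with $(f,h)$ gives the equality in

$$m_n(k):=\frac{\omega_n(\|f\|^2+\|h\|^2)}{2\langle f,h\rangle}=\frac12\,\frac{\omega_n}{k}\,\frac{d\omega_n}{dk},\qquad m_*:=\inf_{n\ge0,\;k>0}m_n(k). \tag{14}$$

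Since $m_n\ge\|H_+f\|^2/(2\langle f,H_+f\rangle)\ge e_+/2$, we have $0<m_*<\infty$.

#### 2.2.1 Simplicity of the branches

For sufficiently negative $x_0$, the potential matrix in (13) is positive on $x\le x_0$, so $f^2+h^2$ is convex there. A solution that is square integrable at $-\infty$ is thus determined by $(f,h)(x_0)$. These solutions form a space of dimension at most two. It suffices to find one that is not square integrable at $+\infty$.

We use a positivity argument of the kind in [13]. With $f=UP$ and $h=-UQ$,

$$(U^2P')'=U^2[(k^2+2U^2)P+\omega Q],\qquad (U^2Q')'=U^2[k^2Q+\omega P].$$

Nonnegativity of $(P,P',Q,Q')$ is preserved as $x$ increases. Start with positive data at $x=-j$, normalise this vector at $x=0$, and let $j\to\infty$ along a subsequence. The limit is a nonzero solution with $P,Q$ nonnegative and nondecreasing on $\mathbb R$. It is $O(U)$ at $-\infty$ and at least a multiple of $U$ at $+\infty$, as required.

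#### 2.2.2 Absence of bound waves at zero wavenumber

Suppose that (13) has a nonzero $L^2$ solution with $k=0$. Put $F=(U'h-Uh')/\omega$, so that $F'=Uf$. We first check that $F\in L^2$.

Let $\chi=\chi_0(x/X)$ be a standard cutoff, with $X\to\infty$. Pairing the first equation with $\chi^2U^2f$ gives

$$2\|\chi U^2f\|^2\le\omega\|\chi U^2f\|\,\|h\|+\|(\chi U)'f\|^2,$$

so $U^2f\in L^2$. Integrating the identity $\omega F^2=U^2fh+2U'hF-(UhF)'$ against $\chi^2$ then gives $F\in L^2$.

Multiplying the first equation by $UF$, we find

$$J'=2UU'(f^2+h^2+F^2),\qquad J=\tfrac12U^2(f^2+h^2)+U^2F^2-F(Uf'-U'f).$$

Thus $J$ is nondecreasing and nonconstant. It is integrable at $-\infty$, so $J\ge c>0$ for large $x$. But $J/U^2$ is integrable at $+\infty$, whereas $1/U^2\sim1/x$ is not. Hence there are no such solutions.

## 3 Stability of the trapped condensate

We can now state the threshold precisely.

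**Theorem.** *Fix $\sigma\in(0,1)$, $\kappa<\infty$ and $\varepsilon\in(0,1)$. There is a $\mu_0$ such that the following holds for every radial vortex-free state of (1) that satisfies (6) and has $\mu\ge\mu_0$. Let*

$$\eta_c=\frac{g}{m_*(4\mu)^{1/3}},\qquad g=\alpha-\eta\mu.$$

1. *If $\eta\ge(1+\varepsilon)\eta_c$, the state is orbitally stable in $\Sigma$. Every sufficiently close solution, radial or not, converges exponentially to it up to a constant phase.*
2. *If $0<\eta\le(1-\varepsilon)\eta_c$, the state is linearly and orbitally unstable.*

In Sec. 3.1 we derive estimates for the linearised equations and an exact identity for their eigenvalues. Secs. 3.2 and 3.3 prove the two statements, and Sec. 3.4 compares them with (3).

### 3.1 Stability analysis

Write $\psi=e^{-i\mu t+i\phi}(u+a+ib)$, linearise, and seek complex solutions $(a,b)\propto e^{\lambda t}$. Define

$$Db=u\nabla(b/u),\qquad K=2\mathbf v\cdot D,\qquad \mathbf v=\nabla\phi,\qquad \Theta=2g-4\beta u^2.$$

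Eqs. (4)–(5) give $L=D^*D$ and $K^*=-K-2G$. The eigenvalue problem is

$$\begin{aligned}F_1+\lambda(b+\eta a)&=0,& F_1&=(L+2u^2)a+Kb,\\ F_2-\lambda(a-\eta b)&=0,& F_2&=Lb+K^*a+\Theta a.\end{aligned} \tag{15}$$

The phase mode $(0,u)$ has $\lambda=0$. Inner products are antilinear in the first slot.

For $\eta>0$, Eq. (1) is semilinear parabolic, with a smooth nonlinearity $\Sigma\to L^2$. Its linearisation is sectorial with compact resolvent. We use two standard facts [10, 15]. If zero is algebraically simple and all other eigenvalues have negative real part, the circle of equilibria is stable, with exponential convergence to one of its points. If an eigenvalue has positive real part, a nonstationary solution tends to the equilibrium as $t\to-\infty$, which implies orbital instability. It therefore suffices to study (15).

#### 3.1.1 Energy estimates

Put

$$e_0=|Da|^2+2u^2|a|^2+|Db|^2,\qquad e=e_0+2\,\mathrm{Re}(\bar aKb),\qquad E_0=\int e_0,\quad E=\int e.$$

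The operator $L+2u^2$ dominates both $2u^2$ and $-\nabla^2+r^2-\mu$. Adding a small multiple of the second bound to the first, and using (10), gives

$$\|\nabla a\|^2+\int(\ell^{-2}+|\mu-r^2|)|a|^2\le CE_0. \tag{16}$$

For $r\le R$, Eq. (6) gives $|e-e_0|\le\sqrt\sigma\,e_0$. On $r>R$, the integral of $|e-e_0|$ is $O(\ell^2)E_0$. Hence $cE_0\le\int pe\le CE_0$ for any weight $p$ between fixed positive constants.

Next, $\|D(\chi b)\|^2\ge\int(r^2-\mu)|\chi b|^2$ for any cutoff $\chi$. Choosing $\chi$ to rise from 0 to 1 on $(R+\ell,R+2\ell)$ gives

$$\int_{r>R+2\ell}(r^2-\mu)|b|^2\le2\|Db\|^2+2\ell^{-2}\int_{R+\ell<r<R+2\ell}|b|^2. \tag{17}$$

If $\langle pu,b\rangle=0$ for a weight $p$ as above, we also have the Hardy inequality

$$\int Z^{-3/2}|b|^2\le C\mu^{-1/2}\|Db\|^2. \tag{18}$$

To see this, note that on the unit disc

$$\int(1-\varrho)^{-1/2}|\theta-\theta_0|^2\le C\int(1-\varrho)|\nabla\theta|^2,$$

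where $\theta_0$ is the mean over $\varrho<1/2$. This follows from the Poincaré and trace inequalities on the smaller disc and from Cauchy–Schwarz along rays, which costs only a factor $|\log(1-\varrho)|$.

Rescale to radius $R+2\ell$, where $Z\ge c\mu(1-\varrho)$, and take $\theta=b/u$. By (10) we obtain the bound (18) for $b_0=b-\theta_0u$ on that disc, and (17) extends it to the plane. Finally, $b=b_0-u\langle pu,b_0\rangle/\langle pu,u\rangle$, and $\|Z^{-3/4}u\|\,\|Z^{3/4}u\|\le C\|u\|^2$. This proves (18).

For such $b$, Eq. (18) and Hölder's inequality give

$$\|Z^{-1/2}b\|+\|b\|_{L^2(r>R)}\le C\|Db\|,\qquad \|Z^{-1/2}b\|\le C(\|b\|^2/\mu)^{1/6}\|Db\|^{2/3}. \tag{19}$$

#### 3.1.2 A weighted estimate for the bulk

The term $\Theta a$ in (15) need not be small, but it can be cancelled by suitable weights. On $r\le R$ define

$$q=-\frac{p\,\Theta}{2(u^2-2v^2)},\qquad p'=-2qv,\qquad p(0)=1,$$

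and extend $p,q$ continuously as constants. By (6), (10) and (11),

$$c\le p\le C,\qquad |p'|\le C/R,\qquad |q|\le C/Z,\qquad |q'|\le C/(\ell Z).$$

Subtract a multiple of $u$ from $b$ to obtain $b_1$ with $\langle pu,b_1\rangle=0$. Integration by parts gives

$$\begin{aligned}\langle pa+qb_1,F_1\rangle+\langle pb_1,F_2\rangle={}&\int pe+\int(\bar a\nabla p+q\overline{Db}+\bar b_1\nabla q)\cdot Da\\&+\int\bar b_1(\nabla p+2q\mathbf v)\cdot Db+\int(p\Theta+2vp'+2qu^2)\bar b_1a.\end{aligned}$$

The second integral is $O(\ell)E_0$ by (16) and (18). The last two integrands vanish for $r\le R$ by construction. Their integrals over $r>R$ are $O(\ell)E_0$ by (16) and (19). Therefore

$$\mathrm{Re}\big[\langle pa+qb_1,F_1\rangle+\langle pb_1,F_2\rangle\big]\ge cE_0,\qquad \|\sqrt Z(pa+qb_1)\|^2\le CE_0. \tag{20}$$

#### 3.1.3 An identity for the eigenvalues

Let $\hat u=u/\|u\|$ and write $b=b_\perp+\xi\hat u$ with $b_\perp\perp u$. Put $M=\langle\hat u,a\rangle$ and $\Lambda=\langle\hat u,\Theta a\rangle$. Pairing the second equation of (15) with $\hat u$, and using $\|Z^{-1/2}\hat u\|\le C\mu^{-1/2}$, gives

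$$\eta\lambda\xi=\lambda M-\Lambda,\qquad |M|^2\le CE_0/\mu,\qquad |\Lambda|^2\le C\beta^2\mu E_0. \tag{21}$$

Now pair the two equations with $a$ and $b_\perp$, add them, and eliminate $\lambda\xi$. With $N=\|a\|^2+\|b_\perp\|^2$ and $S=2\,\mathrm{Im}\langle a,b_\perp\rangle$, the result is

$$\mathcal E+\lambda\left(\eta N+\frac{|M|^2}{\eta}+iS\right)=0,\qquad \mathcal E=E+\langle b_\perp,\Theta a\rangle-\frac{\Lambda\bar M}{\eta}. \tag{22}$$

By symmetry we may take $(a,b)\propto e^{is\vartheta}$, where $\vartheta$ is the polar angle. If $s\ne0$, then $\xi=M=\Lambda=0$.

#### 3.1.4 Passage to the surface equations

Represent the radial part of $a$ isometrically by $A(x)=\sqrt{2\pi r\ell}\,a(r)$, extended by zero for $x>R/\ell$. Represent $b$ by $B$ in the same way.

If $\ell^2E_0$ is bounded, (16) bounds $A$ in $H^1_{\rm loc}$ and bounds $\int(1+|x|)|A|^2$. Thus $A$ is precompact in $L^2$. If $\|b\|$ is also bounded, a subsequence of $B$ converges weakly, and strongly on bounded intervals.

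Suppose in addition that $\eta\to0$, $|s|\ell/R\to k$ and $\ell^2\lambda\to\zeta$. Suppose also that the left-hand sides of (15), multiplied by $\ell^2$, tend to zero locally in $x$. Locally, the coefficients of $\ell^2L$ tend to those of $H_-$, while those of $\ell^2K$, $\ell^2K^*$ and $\ell^2\Theta$ tend to zero. The limits therefore satisfy

$$H_+A=-\zeta B,\qquad H_-B=\zeta A,\qquad E_\infty:=\langle A,H_+A\rangle+\langle B,H_-B\rangle=-i\zeta S_\infty, \tag{23}$$

where $S_\infty=2\,\mathrm{Im}\langle A,B\rangle$. If $(A,B)\ne0$, then $E_\infty>0$, so $\zeta$ is imaginary and nonzero. By Sec. 2.2, it follows that $k>0$, $\zeta=\pm i\omega_n(k)$ and $(A,B)\propto(f,\pm ih)$.

We shall also use

$$\liminf\ell^2E\ge E_\infty,\qquad g^{-1}\,\mathrm{Im}\langle a,\Theta b\rangle\to S_\infty. \tag{24}$$

For the first statement, fix $X>0$. Then $e\ge0$ on $x>X$, and $\ell^2\int_{x<X}|e-e_0|\to0$. Apply lower semicontinuity on $|x|<X$ and let $X\to\infty$. For the second, $\Theta/g$ is bounded and tends locally to 2, while $A$ converges strongly.

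### 3.2 Strong relaxation

Consider a sequence of subsonic states with $\mu\to\infty$ and $g\ell^2/\eta\to\tau<\infty$. By (10), $\beta/\eta\to0$. Suppose that each state has an eigenvector with $\mathrm{Re}\,\lambda\ge0$ that is not the phase mode, so that $E_0>0$. We show that $\tau\ge m_*$, passing to subsequences as needed.

#### 3.2.1 Exclusion of bulk modes

Normalise $E_0=1$. We claim that $\langle b_\perp,\Theta a\rangle\to0$. By (16) and (19), its modulus is at most

$$C\beta\mu\min\{1,(\|b_\perp\|^2/\mu)^{1/6}\}.$$

If the claim fails, then $\beta\mu\ge c$ and $N\ge c\mu$. The first inequality implies $\eta\mu\to\infty$. The second, with (22), gives $|\lambda|\le C/(\eta\mu)\to0$. By (21), $|\lambda\xi|\le C/(\eta\sqrt\mu)$, and hence $\|Z^{-1/2}\lambda(b+\eta a)\|\to0$.

Substituting (15) into (20) now gives

$$c\le o(1)-\eta\,\mathrm{Re}\,\lambda\int p|b_1|^2,$$

which is impossible. This proves the claim. Since $|\Lambda M|/\eta\le C\beta/\eta\to0$, we conclude that $\mathcal E=(1+o(1))E$.

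#### 3.2.2 Localisation at the surface

Now normalise $E_0=\ell^{-2}$. By (22), the condition $\mathrm{Re}\,\lambda\ge0$ means

$$(\eta N+|M|^2/\eta)\,\mathrm{Re}\,\mathcal E\le-S\,\mathrm{Im}\,\mathcal E.$$

We use $|S\Lambda M|\le|M|^2\mathrm{Re}\,\mathcal E+S^2|\Lambda|^2/(4\,\mathrm{Re}\,\mathcal E)$, together with (21) and $\beta^2\mu/\eta=o(g)$. This gives

$$\eta N\,\mathrm{Re}\,\mathcal E\le S\,\mathrm{Im}\langle a,\Theta b_\perp\rangle+o(g)S^2. \tag{25}$$

Since $|\Theta|\le Cg$, it follows that

$$N\le C|S|\,\|a\|\,\|b_\perp\|\le C\|a\|^2\|b_\perp\|^2.$$

We have $N>0$, and $\|a\|\le C$ by (16). Hence $\|a\|\ge c$, $\|b_\perp\|\ge c$ and $|S|\ge c\|b_\perp\|$.

The norm $\|b_\perp\|$ is bounded. Otherwise, any weak limit of $b_\perp/\|b_\perp\|$ in the layer would satisfy $(B/U)'=0$, and would vanish because $U\notin L^2$. The compactness of $A$ would then give $S/\|b_\perp\|\to0$, a contradiction.

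We now check the remaining assumptions of Sec. 3.1.4 for $(a,b_\perp)$. Eq. (25) gives $\eta\le Cg\ell^2\to0$, and (22) bounds $\ell^2\lambda$. By (16), a fixed part of the norm of $a$ lies in a bounded interval of $x$, and the gradient term then bounds $|s|\ell/R$. Finally, pairing the first equation of (15) with $\hat u$ gives $|\lambda\xi|\le C\ell^{-4}$. The norm of $\hat u$ on a bounded interval of $x$ is $O(\ell^4)$, so $\ell^2\lambda\xi\hat u\to0$ locally.

The limit is nonzero, and is therefore a surface wave. Divide (25) by $g$ and use (24). With $N_\infty=\|A\|^2+\|B\|^2\le\liminf N$, we obtain

$$\tau\ge\frac{N_\infty E_\infty}{S_\infty^2}=\frac{\omega_nN_\infty}{|S_\infty|}=m_n(k)\ge m_*.$$

In part 1 of the theorem, $g\ell^2/\eta\le m_*/(1+\varepsilon)$. So for large $\mu$, the phase mode is the only eigenvector with $\mathrm{Re}\,\lambda\ge0$.

It remains to exclude a Jordan block at zero. A generalised eigenvector would satisfy $F_1=-u$ and $F_2=-\eta u$. Eq. (20) then gives $E_0\le C\|Z^{-1/2}u\|^2\le C\mu$. Pairing the second equation with $\hat u$ gives $\eta\|u\|=|\Lambda|\le C\beta\mu$. Since $\|u\|\ge c\mu$, this contradicts $\beta/\eta\to0$. Part 1 is proved.

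### 3.3 Weak relaxation

Now take a sequence with $\mu\to\infty$ and $\eta\le Cg\ell^2$. Fix $n$ and $k>0$, and let $s$ be the integer nearest to $kR/\ell$. In this angular sector, let $\mathcal P(\zeta)$ be $\ell^2$ times the operator in (15) at $\lambda=\zeta/\ell^2$.

Suppose that $N=1$, that $\zeta$ converges, and that $\mathcal P(\zeta)(a,b)\to0$ in $L^2$. We claim that a subsequence of $(A,B)$ converges strongly. Pairing with $(a,b)$ gives $\ell^2E+i\zeta S\to0$. Thus Sec. 3.1.4 applies, and (23) gives $\ell^2E\to E_\infty$. The proof of (24) then shows that

$$\lim_{X\to\infty}\limsup\ \ell^2\int_{x>X}e=0.$$

On $x>X$ we have $\ell^2e\ge c\ell^2s^2|b|^2/r^2\ge ck^2|b|^2$. So no norm escapes into the cloud. By (17), none escapes outwards. This proves the claim.

Take a small circle about $i\omega_n(k)$ that meets none of the points $\pm i\omega_j(k)$. On it, $\mathcal P^{-1}$ is uniformly bounded for large $\mu$. Otherwise the claim would produce a nonzero solution of (23) with $\zeta$ on the circle.

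If there were no eigenvalue inside, the maximum modulus principle would give the same bound at the centre. But compactly supported approximations to $(f,ih)$ have arbitrarily small residual there as $\mu\to\infty$. Hence there are eigenvalues with $\ell^2\lambda\to i\omega_n(k)$. By the claim, their normalised eigenvectors converge strongly, along subsequences, to multiples of $(f,ih)$.

The imaginary part of (22) reads

$$S\,\mathrm{Re}\,\lambda=\mathrm{Im}\langle a,\Theta b\rangle-\eta N\,\mathrm{Im}\,\lambda.$$

Using (14) and (24), we obtain the growth rate

$$\mathrm{Re}\,\lambda=g-\eta(4\mu)^{1/3}m_n(k)+o(g). \tag{26}$$

The error is small relative to $g$, however weak the pumping is. Choose $n$ and $k$ with $(1-\varepsilon)m_n(k)<m_*$. Then (26) is positive for large $\mu$ whenever $\eta\le(1-\varepsilon)\eta_c$. This proves part 2. ∎

### 3.4 Limiting cases

If $\beta\mu\to0$, Eqs. (8)–(10) give $u^2=(\mu-r^2)_++o(\mu)$, and hence $g\simeq2\beta\mu/3$. This recovers the chemical potential in (3), and the threshold becomes

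$$\frac{\eta_c}{\beta}\simeq\frac{2^{1/3}}{3m_*}\,\mu^{2/3}. \tag{27}$$

At given $\mu$, only the ratio $\eta/\beta$ enters. Stable states therefore exist for arbitrarily weak dissipation. For $\eta^3\ll\beta\ll\eta$, where Sec. 2.1.1 guarantees existence near the threshold, (27) gives the critical pumping strength

$$\alpha_c\simeq\frac{(3m_*)^{3/2}}{\sqrt2}\,\frac{\eta^{5/2}}{\beta^{3/2}}. \tag{28}$$

Eq. (26) also explains why (3) has no threshold. The hydrodynamic dispersion $\omega^2=2k$ gives $m=1/(2k)$. Then (26) becomes $g-\eta\mu/s$, which is (3) for $s\gg1$ and $\eta\gg\beta$. In that approximation the damping vanishes at large $s$. Quantum pressure invalidates it at $s\sim\mu^{2/3}$ and keeps $m_n(k)$ bounded below.

For an estimate of the constant, one can use Anglin's published numerical fit $\omega_0^2\approx2k+1.35k^3+0.711k^4$ for $k\le2$ [2]. In (14) it gives a minimum $m_0\approx1.7$ near $k\approx0.53$. If the lowest branch attains the infimum, which we have not proved, then $\eta_c/\beta\approx0.25\mu^{2/3}$ and the first unstable modes have $|s|\approx0.7\mu^{2/3}$. The theorem does not depend on these numerical values.

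## 4 Conclusions

Energy relaxation stabilises a uniformly pumped, trapped condensate, contrary to the hydrodynamic prediction of [3, 4]. For large subsonic clouds the boundary is (2), and its constant depends only on the dispersion of equilibrium surface waves. The result holds for the nonlinear equation and for any fixed bound below one on the Mach number.

The stability proved here is local, so it does not exclude a coexisting vortex lattice. Supersonic states, finite pump spots and the Swift–Hohenberg term are not covered.
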